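\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\gO}{\mathfrak g_S^\Omega}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ev}{ev}

\title{Cyclic chains and effective Batalin--Vilkovisky theories\\ on families of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poisson sigma model on the rotating disk yields an $L_\infty$-morphism, due to Cattaneo and Felder, from negative cyclic chains of $C^\infty(\R^d)$ to multivector fields. It is a morphism of modules over the differential graded Lie algebra of multivector fields with a divergence operator. We extend this theorem to every smooth family of compact oriented surfaces, of any genus and with any number of boundary circles, and to every manifold with a volume form. Each boundary circle carries a cyclic chain, and the morphism takes values in differential forms on the base of the family. For non-empty boundary we prove that it admits no multidifferential null-homotopy, in any genus. As an application, cyclic homology classes of the quantization of a compact unimodular Poisson manifold define characteristic classes of surface bundles.
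\end{abstract}

\section{Introduction}

Let $A$ be the algebra of smooth functions on a $d$-dimensional manifold $M$. Kontsevich's formality morphism \cite{K} maps the graded Lie algebra $\g_S$ of multivector fields to the differential graded Lie algebra $\g_G$ of multidifferential operators. Through it $\g_S$ acts up to homotopy on the negative cyclic complex $CC^-(A)$. A volume form $\Omega$ enlarges $\g_S$ to $\gO=(\g_S[v],v\Div_\Omega)$. For $M\subset\R^d$, Cattaneo and Felder \cite[Theorem 2]{CF} constructed a morphism of $L_\infty$-modules over $\gO$ from $CC^-(A)$ to multivector fields with the trivial action. It is given by Feynman amplitudes on the disk, and the variable $u$ of the cyclic complex is the equivariant parameter of the rotation group.

The disk is by now well understood. Cattaneo, Felder and Willwacher \cite{CFW} showed that an adjoint of this morphism is a quasi-isomorphism, and that the resulting statement is equivalent to the formality theorem for cyclic chains \cite{W}. Formality for cyclic cochains was proved in \cite{WC}, and a global form of the trace of \cite{CF} is given in \cite{Mo1}.

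In this paper we remove the restriction to the disk. The rotation group is a deformation retract of the group of oriented diffeomorphisms of the disk, and $\R[u]$ is the cohomology of its classifying space. For a surface of genus $g$ with $r$ boundary circles we therefore replace $\R[u]$ by the forms on the base of an arbitrary surface bundle $E\to Y$. For every $(M,\Omega)$ we obtain a morphism of $L_\infty$-modules over $\gO$
\[
CC^-(A)^{\otimes r}\rightsquigarrow \Omega(Y\times M)[d(2g+r)].
\]
The variable $u$ of the $j$th factor becomes the Euler form of the $j$th boundary circle bundle, and $v$ becomes the Euler form of the vertical tangent bundle. For $M\subset\R^d$ there is a finer morphism, with values in functions of all the zero modes. A torus may act on the family, so that the theorem of \cite{CF} is a special case.

The morphism is not homotopically trivial. When $r\geq1$ we evaluate it on explicit cycles built from a quadratic function. Each handle contributes the Hessian determinant, and insertions of powers of $v$ produce all monomials in the Miller--Morita--Mumford classes.

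The Poisson sigma model has been studied on individual surfaces other than the disk. Bonechi, Cattaneo and Mnev \cite{BCM} treat a closed surface. Cattaneo, Moshayedi and Wernli \cite{CMW} prove a master equation on a surface with boundary, for a fixed Poisson structure, in the BV-BFV formalism of \cite{CMR}. Sewing in that setting is examined in \cite{Mo2}. To our knowledge, cyclic chains in higher genus and their dependence on families have not been treated. Configuration space integrals for framed fibre bundles appear in \cite{Pr}. The action of moduli spaces on Hochschild chains in \cite{Co} is an algebraic counterpart of our result, under finiteness assumptions that $A$ does not satisfy.

As in \cite{K,CF}, the proof rests on the Stokes theorem. The main additional ingredient is a propagator for families that obeys the vanishing conditions needed for globalization. We do not prove that the morphisms are compatible with the gluing of surfaces.

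\subsection*{Notations and conventions}

We work over $\R$, use the Koszul sign rule and sum over repeated indices. Fibre integration over a point $z$ of a surface is an even operator $\int_z$. Integration over a one-dimensional variable $t$ is an odd operator, with $\int_t\dd t\,f=\int f\,\dd t$. Configuration spaces are oriented so that integration over them is the composition of these operators. For a bundle of compact oriented $N$-manifolds with corners, the Stokes formula is
\begin{equation}\label{e-stokes}
\textstyle \dd\int-(-1)^N\int\dd=-(-1)^N\int_\partial .
\end{equation}
Graded symmetric multilinear maps are described by their values on $e^\gamma$, where $\gamma$ is an element of degree zero with coefficients in an auxiliary nilpotent graded commutative algebra. Comparisons with \cite{K,CF} are understood up to sign conventions.

\section{Zero modes in families}

\subsection{Families of surfaces}

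Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $r\geq0$ boundary circles. A \emph{family} is a smooth bundle $E\to Y$ with oriented fibres $\Sigma$, whose boundary is a union of circle bundles $\partial_1E,\dots,\partial_rE$, together with an action of a compact torus $K$ by bundle maps. The torus may be trivial.

We write $(\Omega_K,D)$ for the Cartan complex. Formula \eqref{e-stokes} holds for $D$. On forms that are not invariant, $D^2$ is a combination of Lie derivatives, so it commutes with all $K$-equivariant operators. An invariant fibre metric makes $\partial_jE$ a principal $\R/\mathbb Z$-bundle. We choose invariant connection forms $\theta_j$, so that
\[
\textstyle\int_t\theta_j=1,\qquad D\theta_j=-u_j,\qquad u_j\in\Omega^2_K(Y).
\]

The groups $H^\bullet(\Sigma)$ and $H^\bullet(\Sigma,\partial\Sigma)$ form dual flat bundles over $Y$, on which $K$ acts by parallel transport. We write all formulas in local flat integral frames. A \emph{system of zero modes} consists of equivariant forms $\alpha^\mu,\beta_\mu$ on $E$, transforming with the frame, such that:
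\begin{enumerate}
\item[(Z1)] on each fibre they are closed and represent dual flat frames of $H^\bullet(\Sigma)$ and $H^\bullet(\Sigma,\partial\Sigma)$; moreover $\alpha^0=1$ and $\beta_\mu$ pulls back to zero on $\partial E$;
\item[(Z2)] $\int_z\alpha^\mu\beta_\nu=\delta^\mu_\nu$;
\item[(Z3)] the 2-form $\Pi(z,w)=\beta_\mu(z)\alpha^\mu(w)$ on $E\times_YE$ is $D$-closed.
\end{enumerate}
We set $\psi(z)=\Pi(z,z)$. This form is $D$-closed and vanishes on $\partial E$.

Integrating $D\Pi=0$ against $\alpha^\mu(z)$ gives $D\alpha^\mu=c^\mu_\nu\alpha^\nu$ with forms $c^\mu_\nu$ on $Y$. Likewise $D\beta_\mu$ is a combination of the $\beta_\nu$. The coefficients $c^\mu_\nu$ of degree $0$ vanish because $\alpha^\mu$ is closed on fibres. Those of degree $1$ form the matrix of the Gauss--Manin connection in a flat frame and vanish too. Thus
\begin{equation}\label{e-triangular}
c^\mu_\nu=0\quad\text{unless}\quad|\alpha^\nu|<|\alpha^\mu|.
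\end{equation}
The remaining coefficients cannot always be removed, as the rotating annulus shows.

\subsection{The BV algebra of zero modes}

Let $M\subset\R^d$ be open. Introduce variables $x^i_\mu$ of degree $-|\alpha^\mu|$ and $p_i^\mu$ of degree $1-|\beta_\mu|$, where the $x^i_0$ are the coordinates of $M$. Put
\[
\cO=C^\infty(M)[[x^i_\mu\ (\mu\neq0),\,p^\mu_i]],\qquad
\sA_i(z)=\beta_\mu(z)p^\mu_i,\qquad \sB^i(z)=x^i_\mu\alpha^\mu(z).
\]
Then $\cO$ is a flat bundle of algebras over $Y$, and $\sA$ and $\sB$ have degrees $1$ and $0$. Let $\Delta=\sum\pm\partial^2/\partial x^i_\mu\partial p_i^\mu$, with signs fixed by
\begin{equation}\label{e-Delta}
\Delta\bigl(\sA_i(z)\sB^j(w)\bigr)=\delta_i^j\,\Pi(z,w).
\end{equation}
We obtain a complex $(\Omega_K(Y;\cO),D+\Delta)$. For the disk, $(\cO,\Delta)$ is the complex of multivector fields with the divergence and the reversed grading. The BV bracket is $(f,f')=\Delta(ff')-(\Delta f)f'-(-1)^{|f|}f\Delta f'$.

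\begin{lemma}\label{l-free}
Let $S_0=-\int_z\sA_i\,D\sB^i$ and $X=(S_0,\cdot)$. Then $D+X$ annihilates $\sA$ and $\sB$, and
\[
(D+\Delta)\circ e^{S_0}=e^{S_0}\circ(D+X+\Delta).
\]
\end{lemma}

\begin{proof}
Since $D\sB$ lies in the span of the $\alpha^\mu$ and $D\sA$ in the span of the $\beta_\mu$, (Z2) gives
\[
\textstyle\int_zD\sB(z)\,\Pi(z,w)=D\sB(w),\qquad\int_w\Pi(z,w)\,D\sA(w)=D\sA(z).
\]
The function $\int_z\sA_i\sB^i$ has constant coefficients and $\sA$ vanishes on $\partial E$. So the Stokes formula gives a second expression, $S_0=-\int_z\sB^iD\sA_i$.

We now contract by means of \eqref{e-Delta}. The first expression contracted with $\sB$ gives $X\sB=-D\sB$. The second contracted with $\sA$ gives $X\sA=-D\sA$. The first contracted with the second gives $\frac12(S_0,S_0)=\int_zD\sA_iD\sB^i=-DS_0$. Finally $\Delta S_0$ is a combination of the diagonal entries of $c$, which vanish by \eqref{e-triangular}. Hence $DS_0+\Delta S_0+\frac12(S_0,S_0)=0$, which is the last claim.
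\end{proof}

\section{Multivector fields and cyclic chains}

This section recalls the algebraic structures and fixes their signs.

\subsection{Kontsevich's morphism}

In coordinates with $\Omega=\dd x^1\cdots\dd x^d$, multivector fields are functions of the $x^i$ and of variables $p_i$ of degree $1$, and $\Div=\partial_{x^i}\partial_{p_i}$. The variable $v$ has degree $2$. An element of degree zero of $\gO[1]$ is a function $\gamma(x,p,v)$ of total degree $2$. The differential and the Schouten bracket are encoded in
\[
Q(\gamma)=v\Div\gamma+\partial_{p_i}\gamma\,\partial_{x^i}\gamma .
\]
On a tensor product of functions let $\cD_{kl}=\partial^{(k)}_{p_i}\partial^{(l)}_{x^i}$, where the superscript indicates the factor.

Let $C_{n,m}$ be the space of $n$ distinct points in the upper half-plane and $m$ real points $t_1<\dots<t_m$, modulo translations $t$ and dilations $\varepsilon>0$. We orient it by
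\begin{equation}\label{e-orient}
\textstyle\int_{t_1}\cdots\int_{t_m}\int_{z_1}\cdots\int_{z_n}=\int_t\int_\varepsilon\int_{C_{n,m}} .
\end{equation}
Put $z_{n+l}=t_l$ and $\omega_H(z,w)=\frac1{2\pi}(\dd\arg(z-w)-\dd\arg(\bar z-w))$. With a symbol $s$ of degree $-1$, define maps $\mathsf m_\gamma\colon(sA)^{\otimes m}\to sA$ of degree $1$ by
\begin{multline}\label{e-kontsevich}
\mathsf m_\gamma(s^m a_1\otimes\dots\otimes a_m)\\
=\sum_n\frac s{n!}\int_{C_{n,m}}e^{\sum_{k\neq l}\omega_H(z_k,z_l)\cD_{kl}}(\gamma^{\otimes n}\otimes a_1\otimes\dots\otimes a_m)\Big|_{x^{(k)}=x,\ p=v=0}.
\end{multline}
The term $n=0$ is the product $\mathsf m_0$. We use the following results of \cite{K}; the signs are discussed in \cite{AMM}.
\begin{enumerate}
\item[(K1)] $U(e^\gamma)=\mathsf m_\gamma-\mathsf m_0$ is an $L_\infty$-morphism to the normalized multidifferential operators $\g_G$. It factors through $\gO\to\g_S$ and commutes with linear changes of coordinates.
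\item[(K2)] For $n\geq2$, the component $U_n$ vanishes if all its arguments are vector fields, or if one of them is an affine vector field.
\item[(K3)] For $n\geq3$, any product of $2n-3$ forms $\dd\arg(z_k-z_l)$ has integral zero over the space of $n$ distinct points in $\mathbb C$ modulo translations and dilations.
\end{enumerate}

\subsection{Cyclic chains as an $L_\infty$-module}

Let $C(A)=\bigoplus_m A\otimes(A/\R)^{\otimes m}$, with the $m$th summand in degree $-m$. We identify $(a_0,\dots,a_m)$ with the cyclic word $(s\theta a_0)(sa_1)\cdots(sa_m)$, where $\theta$ is a symbol of degree $1$. The operator $b_\gamma$ applies $\mathsf m_\gamma$, extended $\theta$-linearly, to each block of cyclically consecutive letters, including the empty blocks. This is the usual action of cochains on chains, and $b_0=-b$ for the Hochschild differential $b$. The Connes differential is
\[
B(a_0,\dots,a_m)=\sum_{i=0}^m(-1)^{im}(1,a_i,\dots,a_m,a_0,\dots,a_{i-1}).
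\]
The complex $CC^-(A)=(C(A)[u],b_0+uB)$ takes its usual form after one multiplies the $m$th summand by $(-1)^m$ and changes the sign of $u$.

We write $[a_1|\cdots|a_m]=(1,a_1,\dots,a_m)$ and denote the shuffle product by juxtaposition. This product is graded commutative and $b$ is a derivation of it.

The $L_\infty$-module structure of $CC^-(A)^{\otimes r}=C(A)^{\otimes r}[u_1,\dots,u_r]$ is the differential
\begin{equation}\label{e-CE}
\partial(e^\gamma\otimes c)=Q(\gamma)e^\gamma\otimes c+e^\gamma\otimes\sum_{j=1}^r\bigl(b^{(j)}_\gamma+u_jB^{(j)}\bigr)c
\end{equation}
on $S(\gO[1])\otimes CC^-(A)^{\otimes r}$. An $L_\infty$-morphism to a complex with trivial action is a chain map $F$ from \eqref{e-CE} to that complex. Its components are written $F_n(\gamma_1\cdots\gamma_n;c)$.

\section{$L_\infty$-morphisms for families of surfaces}

\subsection{The main results}

In the following statements $E\to Y$ is any family, the targets carry the trivial action, and the variable $u_j$ acts on them as the form $u_j$.

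\begin{theorem}\label{t-local}
Let $M\subset\R^d$ be open, with the standard volume form. There is an $\R[u_1,\dots,u_r]$-linear morphism of $L_\infty$-modules over $\gO$
\[
F\colon CC^-(A)^{\otimes r}\rightsquigarrow(\Omega_K(Y;\cO),D+\Delta),
\]
given by multidifferential operators, with the following properties.
\begin{enumerate}
\item[(i)] Let $Y$ be a point and $K$ trivial, and put $\xi_j=\int_{t\in\partial_j\Sigma}\sB(t)$. On a tensor product of chains of the form $a_0[a_1]\cdots[a_m]$, the value of $F_0$ is the product of the forms $a_0\,\dd a_1\cdots\dd a_m$, with $\xi_j$ substituted for $\dd x$ in the $j$th factor.
\item[(ii)] If $\gamma_1$ is an affine vector field or a power of $v$, then
\[
F_n(\gamma_1\cdots\gamma_n;c)=S_{\gamma_1}F_{n-1}(\gamma_2\cdots\gamma_n;c),\qquad S_{\gamma}=\textstyle\int_z\gamma(\sB,\sA,\psi).
\]
\item[(iii)] $F$ commutes with linear changes of coordinates.
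\end{enumerate}
The same holds for $A=\R[[x^1,\dots,x^d]]$. For the disk with its rotation group, $F$ may be taken to be the morphism of \cite{CF}.
\end{theorem}

Let $F^\flat$ be obtained from $F$ by setting to zero the even variables other than $x_0$ and taking the coefficient of the product of all odd variables other than $p^0$. Its values are forms on $Y$ with coefficients in multivector fields.

\begin{theorem}\label{t-global}
Let $M$ be any $d$-dimensional manifold with a volume form $\Omega$, and let $\gO$ act on $CC^-(A)$ through a global Kontsevich morphism as in Section \ref{ss-global}. There is an $\R[u_1,\dots,u_r]$-linear morphism of $L_\infty$-modules
\[
\hat F\colon CC^-(A)^{\otimes r}\rightsquigarrow\Omega_K(Y\times M)[d(2g+r)].
\]
Its construction commutes with pull-back of families. Up to homotopy it does not depend on the choices made on $E$ in that construction. For $M\subset\R^d$ with the standard volume form one may take $\hat F=\pm\iota_{F^\flat}\Omega$.
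\end{theorem}

For example, let $M\subset\R^d$ and let the family be a single annulus. Then $\xi_1=-\xi_2$, and by (i) $\hat F_0$ induces, up to sign, the top-degree part of the wedge product of two forms. In positive genus the expression in (i) does not contribute to $\hat F_0$, so it is not evident that the morphism carries information. The next result shows that it does.

\begin{theorem}\label{t-handle}
Let $r\geq1$, $M=\R^d$, and let $w$ be a symmetric $d\times d$ matrix. There is a cycle $Z_w$ of \eqref{e-CE} modulo $u_1,\dots,u_r$, with the Dirac distribution as the entry $a_0$ of its first chain, such that for every family with $u_1=\dots=u_r=0$ and all $k\geq0$, $l_1,\dots,l_k\geq1$,
\[
\int_M\hat F(v^{l_1+1}\cdots v^{l_k+1}Z_w)=\pm(\det w)^g\,\kappa_{l_1}\cdots\kappa_{l_k}.
\]
Here the $v^{l_i+1}$ are separate factors in $S(\gO[1])$, and the forms $\kappa_l=\int_z\psi^{l+1}$ represent the Miller--Morita--Mumford classes. For every family with $r\geq1$, neither $F$ nor $\hat F$ has an $\R[u_1,\dots,u_r]$-linear null-homotopy given by multidifferential operators.
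\end{theorem}

We define $F$ in Section \ref{s-graphs} and prove the three theorems in Section \ref{s-stokes}.

\subsection{Unimodular Poisson structures}

Let $\pi$ be a unimodular Poisson structure on an oriented manifold $M$, and choose $\Omega$ with $\Div_\Omega\pi=0$. Let $A_\epsilon=(A[[\epsilon]],\star)$ be the corresponding quantization and $HC^-(A_\epsilon)$ the cohomology of its $\epsilon$-adically completed negative cyclic complex.

\begin{corollary}
If $M$ is compact, there are maps
\[
HC^-(A_\epsilon)^{\otimes r}\to H_K(Y)[[\epsilon]]
\]
of degree $d(2g+r-1)$, linear in the $u_j$ and natural in the family. Thus any $r$ cyclic homology classes define a characteristic class of $\Sigma$-bundles.
\end{corollary}

\begin{proof}
We have $Q(\epsilon\pi)=0$, and $-b_{\epsilon\pi}$ is the Hochschild differential of $A_\epsilon$. So $c\mapsto\int_M\hat F(e^{\epsilon\pi}\otimes c)$ is a chain map. Naturality follows from Theorem \ref{t-global}.
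\end{proof}

For the disk this gives a trace on $A_\epsilon$. The cycles of Theorem \ref{t-handle} involve functions rather than bivector fields, and we do not determine whether the classes of the corollary can be non-zero for $g>0$.

\section{Propagators and Feynman graphs}\label{s-graphs}

\subsection{Configuration spaces}

If $r\geq1$, an invariant collar defines the fibrewise double $\tilde E\to Y$, a family of closed surfaces with a reflection $\sigma$. If $r=0$ we put $\tilde E=E$ and ignore $\sigma$.

Consider configurations of distinct interior points $z_k$ and cyclically ordered boundary points $t_l$ in a fibre of $E$. We compactify this space by taking the closure of the set of tuples $(z_k,\sigma z_k,t_l)$ in the fibrewise Axelrod--Singer compactification \cite{AS} for $\tilde E$. The result is a bundle of compact manifolds with corners over $Y$, with the same local structure as in \cite{K}. Its strata of codimension one are of two types.
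\begin{description}
\item[Type I.] A set of $n'\geq2$ interior points collapses to an interior point.
\item[Type II.] A set of $n'$ interior points and $m'$ consecutive boundary points, with $2n'+m'\geq2$, collapses to a boundary point. The shape of the cluster is a point of $C_{n',m'}$.
\end{description}

\subsection{The propagator}

A \emph{propagator} for a system of zero modes is an invariant 1-form $\omega(z,w)$ on the complement of the diagonal in $E\times_YE$ that extends smoothly to the compactified configuration spaces and satisfies the following conditions.
\begin{enumerate}
\item[(P1)] $D\omega=-\Pi$, and $\omega$ pulls back to zero for $z\in\partial E$.
\item[(P2)] If $z$ and $w$ lie in a cluster of type I, then $\omega=\frac1{2\pi}\dd\arg(z-w)+\varrho$ on that stratum. The argument is measured in a local orthonormal frame of a fibre metric, and $\varrho$ is a local 1-form on $E$ evaluated at the point of collapse. If $z$ and $w$ lie in a cluster of type II, then $\omega=\omega_H$.
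\item[(P3)] For all $z,z'$, including $z=z'$,
\[
\textstyle\int_w\omega(z,w)\beta_\mu(w)=\int_w\alpha^\mu(w)\omega(w,z')=\int_w\omega(z,w)\omega(w,z')=0 .
\]
\end{enumerate}

\begin{proposition}\label{p-prop}
Every family has a system of zero modes with a propagator.
\end{proposition}

For a single manifold, propagators of this kind were constructed in \cite{BC,CM}, and the method of images is used in \cite{CMR}. Step 1 below is homological perturbation applied to the flat superconnection of \cite{BL}. That the last identity of (P3) follows from the others was observed for the disk in \cite{CF}.

\begin{proof}
We first work on $\tilde E$. Operators act on all forms, invariant or not, with coefficients polynomial on the Lie algebra of $K$. A kernel $k$ defines the operator $f\mapsto\int_wk(z,w)f(w)$. We call the operator smoothing if $k$ is smooth; its commutator with $D$ then has kernel $Dk$. All choices are made equivariant under $K$ and $\sigma$.

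\emph{Step 1: the projection.} Choose a fibre metric and a horizontal distribution. Write $D=\dd_0+\delta$, where $\dd_0$ is the vertical differential and $\delta$ does not raise the vertical degree. Fibrewise Hodge theory gives the harmonic inclusion $\iota_0$ of the cohomology bundle, the projection $\varpi_0$ and a homotopy $h_0$, all smooth in the base point, with
\[
[\dd_0,h_0]=1-\iota_0\varpi_0,\qquad\varpi_0\iota_0=1,\qquad h_0^2=0,\quad h_0\iota_0=0,\quad\varpi_0h_0=0 .
\]
Since $h_0$ lowers the vertical degree, we may define
\[
h=h_0(1+\delta h_0)^{-1},\qquad\iota=(1+h_0\delta)^{-1}\iota_0,\qquad\varpi=\varpi_0(1+\delta h_0)^{-1}
\]
by finite series. Then $\varpi\iota=1$, so $\tilde\Pi=\iota\varpi$ is a projection. Expanding the left-hand side gives
\[
(1+h_0\delta)(1-[D,h])(1+\delta h_0)=\iota_0\varpi_0-h_0D^2h_0 .
\]
The last term vanishes because $D^2$ commutes with $h_0$. Hence
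\[
[D,h]=1-\tilde\Pi,\qquad[D,\tilde\Pi]=0 .
\]
In the three series, $\delta h_0$ and $h_0\delta$ may be replaced by $[\delta,h_0]$. This operator is linear over forms on $Y$ and is a smooth family of pseudodifferential operators on the fibres. So $\iota$ and $\varpi$ have smooth kernels, and $h$ composed with a smoothing operator is smoothing.

\emph{Step 2: the singularity.} Let $\eta$ be a connection form of fibre integral $1$ on the unit circle bundle of the vertical tangent bundle, with $\sigma^*\eta=-\eta$. Transport it to a punctured neighbourhood of the diagonal by the fibrewise exponential map, and multiply it by a cut-off function equal to $1$ near the diagonal. The resulting form $\omega_0$ is smooth on the real blow-up of the diagonal, and $D\omega_0$ is smooth on $\tilde E\times_Y\tilde E$.

The operator $P_0$ with kernel $\omega_0$ is given by fibre integration over the blow-up, so both it and its transpose preserve smoothness. By \eqref{e-stokes}, $[D,P_0]=1-T$, where $T$ has the smooth kernel $-D\omega_0$ and commutes with $D$. Put
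\[
P=(1-\tilde\Pi)(P_0+hT)(1-\tilde\Pi).
\]
As $[D,P_0+hT]=1-\tilde\Pi T$, we get
\begin{equation}\label{e-P}
[D,P]=1-\tilde\Pi,\qquad P\iota=0,\qquad\varpi P=0 .
\end{equation}
The operator $P-P_0$ is smoothing. So the kernel $\tilde\omega$ of $P$ is $\omega_0$ plus a smooth 1-form. On the boundary of the blow-up it therefore has the form $\frac1{2\pi}\dd\arg(z-w)+\varrho$.

\emph{Step 3: the square.} We show that $k(z,z')=\int_w\tilde\omega(z,w)\tilde\omega(w,z')$ vanishes. It has degree zero, so it may be computed on a single fibre. There it is the kernel of $P^2$, which maps 2-forms to functions. By \eqref{e-P}, $P^2$ commutes with $\dd$. So $P^2f$ is constant for every 2-form $f$, and $\tilde\Pi P=0$ shows that the constant is zero. Thus $k=0$ off the diagonal.

To include the diagonal we check that $k$ is continuous there. In an isothermal coordinate, $\tilde\omega(z,w)$ is $\frac1{2\pi}\dd\arg(z-w)$ plus a bounded form. Integrate over the disk of radius $\varepsilon$ centred at $(z+z')/2$. The terms with a bounded factor contribute $O(\varepsilon)$, uniformly in $z$ and $z'$. The product of the two angle forms contributes zero, since the half-turn $w\mapsto z+z'-w$ preserves the orientation and exchanges the two factors. The integral outside the disk is continuous for $|z-z'|<\varepsilon$. Hence $k$ is continuous and vanishes everywhere. For $r=0$ this finishes the proof, with $\beta_\mu$ and $\alpha^\mu$ the kernels of $\iota$ and $\varpi$.

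\emph{Step 4: reflection.} The $\sigma$-odd part of the cohomology of the double is $H^\bullet(\Sigma,\partial\Sigma)$. Let $e_\mu$ be a flat frame of it and put $\beta_\mu=\iota(e_\mu)$. On odd forms, $\varpi f=e_\mu\int_\Sigma\alpha^\mu f$ for unique even forms $\alpha^\mu$. On each fibre $\alpha^\mu$ and $\beta_\mu$ are harmonic, and odd forms pull back to zero on $\partial E$. This gives (Z1). Conditions (Z2) and (Z3) express $\varpi\iota=1$ and $[D,\tilde\Pi]=0$.

Since $P$ commutes with $\sigma^*$ and $\sigma$ reverses the orientation, $\tilde\omega(\sigma z,\sigma w)=-\tilde\omega(z,w)$. On odd forms, written as an integral over $\Sigma$, the operator $P$ therefore has the kernel
\[
\omega(z,w)=\tilde\omega(z,w)+\tilde\omega(z,\sigma w)=\tilde\omega(z,w)-\tilde\omega(\sigma z,w).
\]
This form is smooth on the compactifications by their definition. It vanishes for $z=\sigma z$, and \eqref{e-P} gives the rest of (P1) and the first two identities of (P3). The third integral in (P3) equals $k(z,z')+k(z,\sigma z')=0$.

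On a stratum of type I the term $\tilde\omega(\sigma z,w)$ only changes $\varrho$. On a stratum of type II, take a frame whose first vector is tangent to the boundary. The two terms of $\omega$ then have the same $\varrho$, and their difference is $\omega_H$. This proves (P2).
\end{proof}

Each step commutes with pull-back along maps of the base. By partitions of unity, any two sets of choices, including the $\theta_j$, are the restrictions of one set of choices over $Y\times[0,1]$.

\subsection{The Taylor components}

Let $c$ be a product of $r$ non-empty cyclic words with letters in $s(A\oplus\theta A)$. By moving the symbols $s$ to the left, write it as $s^Nc_1\otimes\dots\otimes c_N$. Assign to $c_l$ a point $t_l=z_{n+l}$, so that the points of the $j$th word lie on $\partial_jE$ in their cyclic order. Set
\begin{align*}
I_n&=\ev\ e^{\sum_{k\neq l}\omega(z_k,z_l)\cD_{kl}}(\gamma^{\otimes n}\otimes c_1\otimes\dots\otimes c_N),\\
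J(e^\gamma\otimes c)&=\sum_n\frac1{n!}\int_{t_1}\cdots\int_{t_N}\int_{z_1}\cdots\int_{z_n}I_n .
\end{align*}
Here $\ev$ substitutes $\sB(z_k),\sA(z_k),\psi(z_k)$ for $x,p,v$ in the $k$th factor, and $\theta_j(t_l)$ for $\theta$ in a letter of the $j$th word. The integrands are smooth on the compactifications, so the integrals are smooth forms on $Y$.

Since the $\int_{t_l}$ are odd, $J$ is well defined on cyclic words. It vanishes if some $c_l$ equals $1$, because the integrand is then pulled back from the space without $t_l$. So $J$ is defined on normalized chains. We put
\begin{equation}\label{e-F}
F=e^{S_0}J
\end{equation}
and extend it linearly in the $u_j$.

Expanding the exponential in $I_n$ gives a finite sum over directed graphs, with a factor $\omega$ for each edge. The outgoing legs, which are the white vertices of \cite{CF}, carry forms $\beta_\mu$. There are now also incoming legs, which carry the forms $\alpha^\mu$ with $\mu\neq0$.

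\section{Stokes theorem and proofs of the main results}\label{s-stokes}

\subsection{Proof of Theorem \ref{t-local}}

\begin{lemma}\label{l-integrand}
The form $(D+X+\Delta)I_n$ is obtained by applying the operator $\sum_kv^{(k)}\Div^{(k)}-\sum_ju_j\partial_\theta^{(j)}$ to the tensor in the definition of $I_n$. Here $\partial^{(j)}_\theta$ acts on the $j$th word.
\end{lemma}

\begin{proof}
The derivation $D+X$ annihilates $\sA$, $\sB$ and $\psi$. It sends $\theta_j$ to $-u_j$. By (P1), its action on the exponential inserts $-\sum_{k\neq l}\Pi(z_k,z_l)\cD_{kl}$. By \eqref{e-Delta} and the chain rule, $\Delta$ inserts $\sum_{k,l}\Pi(z_k,z_l)\cD_{kl}$. The terms with $k\neq l$ cancel, and $\Pi(z_k,z_k)\cD_{kk}=\psi(z_k)\Div^{(k)}$.
\end{proof}

By Lemma \ref{l-free} we have to show that $(D+X+\Delta)J=J\partial$. Write $\int$ for the full integration in $J$. By \eqref{e-stokes},
\begin{equation}\label{e-main}
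\textstyle(D+X+\Delta)\int I_n=(-1)^N\int(D+X+\Delta)I_n-(-1)^N\int_\partial I_n .
\end{equation}
The sign $(-1)^N$ is the Koszul sign of an odd operator passing $s^N$. We identify the terms on the right with those of \eqref{e-CE}.

\emph{The interior term.} The operator $\sum_kv^{(k)}\Div^{(k)}$ of Lemma \ref{l-integrand} gives the summand $v\Div\gamma$ of $Q(\gamma)$. The operator $-u_j\partial_\theta$ passes one symbol $s$ and turns the $j$th word into $u_j(sa_0)\cdots(sa_m)$. In the integral for this word insert $1=\int_t\theta_j(t)$, and cut the range of $t$ at the $m+1$ marked points. The new point carries the function $1$, so no edge ends at it. The $m+1$ pieces are the integrals for the rotations of the word preceded by $s\theta1$. Their Koszul signs are $(-1)^{i(m+1-i)}=(-1)^{im}$, so their sum gives $u_jB^{(j)}$.

\emph{Strata of type I.} Only the edges inside the cluster depend on its shape, and by (P2) each is $\frac1{2\pi}\dd\arg(z_k-z_l)+\varrho$. Integration over the shape selects products of exactly $2n'-3$ angle forms. By (K3) it gives zero for $n'\geq3$.

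For a cluster $\{k,l\}$, the forms $\omega(z_k,z_l)$ and $\omega(z_l,z_k)$ agree on the stratum. Their product vanishes, and integration over the circle gives $\cD_{kl}+\cD_{lk}$. The boundary orientation of the circle is negative, which cancels the minus sign in \eqref{e-main}. The outer edges act on the product of the two factors by the Leibniz rule. Summing over pairs gives the summand $\partial_{p_i}\gamma\,\partial_{x^i}\gamma$ of $Q(\gamma)$.

\emph{Strata of type II.} The forms $\sA$ and $\psi$ vanish at the point of collapse, and by (P1) so does every edge leaving the cluster. The edges inside the cluster are $\omega_H$. Incoming edges act by the Leibniz rule, and a factor $\theta_j$ in the cluster is evaluated at the point of collapse. Integration over the shape thus reproduces \eqref{e-kontsevich} on the collapsing block.

For the sign, rotate the word so that the block is $t_{i+1},\dots,t_{i+m'}$. By \eqref{e-orient}, near the stratum the integration is
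\[
\textstyle\int_{t_1}\cdots\int_{t_i}\bigl(\int_t\int_\varepsilon\int_{C_{n',m'}}\bigr)\int_{t_{i+m'+1}}\cdots .
\]
The boundary term of $[D,\int_\varepsilon]$ at $\varepsilon=0$ is minus the restriction. Moving $D$ past $\int_{t_1}\cdots\int_{t_i}\int_t$ changes this sign into $(-1)^i$, which is the Koszul sign of $\mathsf m_\gamma$ passing $s^i$. The strata of type II on $\partial_jE$ therefore add up to $b^{(j)}_\gamma$. This proves that $F$ is a morphism. The argument is the same for formal power series.

In (i) we have $S_0=0$ and there are no edges. The factor $\theta_j(t_0)$ reduces $a_0(\sB(t_0))$ to $a_0(x_0)$. The sum over shuffles lets the other points range independently over the circle, and $\int_ta(\sB(t))=\xi^i_j\,\partial_ia(x_0)$.

For (ii), a vertex carrying a power of $v$ has no edges. A vertex carrying an affine vector field has at most one incoming and one outgoing edge. Integrate first over its position. If it has an incoming edge only, an outgoing edge only, or both, the integral vanishes by the first, second or third identity of (P3), respectively. An isolated vertex contributes $S_{\gamma_1}$. Property (iii) is clear from the formula.

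Finally, on the rotating disk the form $\beta_0=\phi$ and the propagator of \cite{CF} satisfy (Z1)--(Z3) and (P1)--(P3) by \cite[Lemmas 3, 4 and 10]{CF}. Here $S_0=0$. With $\theta_1=\frac1{2\pi}\dd\arg t$, invariance reduces our integral to the slice $t_0=1$, and \eqref{e-F} becomes the formula of \cite{CF}. \qed

\subsection{Proof of Theorem \ref{t-global}}\label{ss-global}

We use formal geometry as in \cite{K,D1,D2}, with volume-preserving charts as in \cite{BCM}. The bundle of formal volume-preserving charts of $M$ modulo $SL_d$ is a tower of affine bundles, so it has a section. Lift the section locally to a family of charts, and denote Taylor expansion in these charts by a hat. Taylor expansions are the flat sections of a connection $\dd+L_\Theta$. Here $\Theta$ is a local 1-form on $M$ with values in divergence-free formal vector fields, and $\dd\Theta+Q(\Theta)=0$. Since the charts preserve the volume,
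\begin{equation}\label{e-flat}
\dd(\Theta+\hat\gamma)+Q(\Theta+\hat\gamma)=\widehat{Q(\gamma)} .
\end{equation}
A change of lift acts by an $SL_d$-valued function and adds to $\Theta$ a 1-form $\lambda$ with values in linear vector fields.

Let $\mathcal L$ and $\mathcal C$ be the forms on $M$ with values in formal normalized multidifferential operators and in completed formal Hochschild chains, with $\dd+L_\Theta$ added to the differentials. Taylor expansion is a quasi-isomorphism of differential graded Lie algebras $\g_G\to\mathcal L$. It is also a map of $\g_G$-modules $C(A)\to\mathcal C$ commuting with $B$. By (K1) and (K2),
\[
\hat U(e^\gamma)=U(e^{\Theta+\hat\gamma})-U(e^\Theta)
\]
is a globally defined $L_\infty$-morphism $\g_S\rightsquigarrow\mathcal L$, and $U(e^\Theta)$ acts as $L_\Theta$ \cite{D1,D2}.

Such morphisms are Maurer--Cartan elements of $\mathrm{Hom}(S^+(\g_S[1]),\mathcal L)$, which is complete for the filtration by word length. A filtered quasi-isomorphism of complete differential graded Lie algebras induces a bijection on gauge classes of Maurer--Cartan elements \cite{DR}. So $\hat U$ is gauge equivalent to the Taylor expansion of a morphism $U^M\colon\g_S\rightsquigarrow\g_G$. This is the global Kontsevich morphism of the statement.

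Now take $F$ and $\cO$ for formal power series. For $f\in\cO$, set all even variables to zero, including $x_0$, and let $\ell(f)$ be the coefficient of the product of all odd variables, written on the right. This product has degree $-d(2g+r)$, so $\ell$ has degree $d(2g+r)$. In each pair $x^i_\mu,p^\mu_j$ one variable is even and the other is odd. Hence
\begin{equation}\label{e-ell}
\ell\circ\Delta=0,\qquad\ell(S_\lambda f)=0\quad\text{for every linear vector field }\lambda .
\end{equation}

The functional $\ell$ is $SL_d$-invariant. It is also invariant under the monodromy of the family. Indeed, the monodromy preserves the symplectic form on the image of $H^1(\Sigma,\partial\Sigma)$ in $H^1(\Sigma)$, and it acts trivially on the quotient because it fixes each boundary circle. So it has determinant $1$ on $H^1(\Sigma)$, and it is trivial in degrees $0$ and $2$.

For $c\in\mathcal C^{\otimes r}[u_1,\dots,u_r]$ put
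\[
G(e^\gamma\otimes c)=\ell\,F(e^{\Theta+\hat\gamma}\otimes c)\in\Omega_K(Y\times M),
\]
with $F$ extended linearly over forms on $M$. The sum over powers of $\Theta$ is finite. By Theorem \ref{t-local}(ii), adding $\lambda$ to $\Theta$ multiplies $F$ by $e^{S_\lambda}$. Together with (iii) and \eqref{e-ell}, this shows that $G$ does not depend on the lift. Theorem \ref{t-local}, \eqref{e-flat} and \eqref{e-ell} give
\[
(\dd+D)G(e^\gamma\otimes c)=G\Bigl(Q(\gamma)e^\gamma\otimes c+e^\gamma\otimes\Bigl(\dd+\sum_j\bigl(b^{(j)}_{\Theta+\hat\gamma}+u_jB^{(j)}\bigr)\Bigr)c\Bigr).
\]
Thus $G$ is a morphism for the module structure defined by $\hat U$.

The gauge transformation relating $U^M$ to $\hat U$ acts on $S(\gO[1])\otimes\mathcal C^{\otimes r}$ as the exponential of a locally nilpotent operator. It commutes with each $B^{(j)}$ and intertwines the two differentials. We define $\hat F$ as the composition of Taylor expansion of chains, this isomorphism and $G$.

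The statements on pull-back and on choices follow from the remark after Proposition \ref{p-prop}: integrating the morphism for $Y\times[0,1]$ over the interval gives the homotopy.

For $M\subset\R^d$ take the charts given by translations, so that $\Theta=\dd x^ip_i$. By (K2), $\hat U$ is the Taylor expansion of $U$, and no gauge transformation is needed. By Theorem \ref{t-local}(ii), $\hat F$ is $\ell$ applied to $e^{\dd x^ip^0_i}$ times the Taylor expansion of $F$. This is $\pm\iota_{F^\flat}\Omega$. \qed

\subsection{Proof of Theorem \ref{t-handle}}

The choice of cycle is suggested by Landau--Ginzburg models, in which a handle acts by the Hessian \cite{V,KL,LL}. Let $W=\frac12w_{ij}x^ix^j$ and $\gamma=\tau W$, with $\tau$ a formal variable of degree $2$. Then $Q(\gamma)=0$. No edge starts at $W$, so only the points $C_{0,2}$ and $C_{1,0}$ contribute to \eqref{e-kontsevich}. The second is negatively oriented by \eqref{e-orient}. Hence
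\[
b_\gamma c=-bc-\tau[W]c .
\]
The chain $\zeta=\frac12w_{ij}[x^i|x^j]$ satisfies $b\zeta=\partial_jW[x^j]-[W]$. Therefore
\[
b_\gamma(e^{\tau\zeta}c)=-e^{\tau\zeta}\bigl(bc+\tau\,\partial_jW[x^j]\,c\bigr).
\]
The right-hand side vanishes for $c=\delta(x)$ and for $c=[x^1]\cdots[x^d]$. Let $Z_w$ be the coefficient of $\tau^{gd}$ in
\begin{equation}\label{e-cycle}
e^{\tau W}\otimes e^{\tau\zeta}\delta(x)\otimes\bigl(e^{\tau\zeta}[x^1]\cdots[x^d]\bigr)^{\otimes(r-1)} .
\end{equation}
It is a finite sum and a cycle modulo the $u_j$. Its degree is $-d(2g+r-1)$. So $\int_M\hat F(Z_w)$ is a function on $Y$, and we may compute it on a single surface.

Write $\sB=x_0+y$. There are no edges. For a fixed position of the base point $t_0$, the boundary integrals are Chen's iterated integrals, which are multiplicative for the shuffle product (see \cite{GJP}). So the value of $F$ on \eqref{e-cycle} contains the factor
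\[
\delta(x_0)\prod_{j=2}^r\prod_{i=1}^d\xi^i_j .
\]
The $\xi^i_j$ with $j\geq2$ are independent odd coordinates, and $\sum_j\xi_j=0$. In the remaining factors we may therefore assume that $y$ has no periods along the boundary. Write $y^i=\dd f^i$ on $\partial\Sigma$, with $f^i$ extended to $\Sigma$.

Since $\int_{t_1}$ and $\int_{t_2}$ anticommute, the iterated integral of $[x^i|x^j]$ is $-\int_tf^iy^j$, independently of $t_0$. The remaining factor is thus the exponential of
\[
\frac\tau2w_{ij}\Bigl(\int_\Sigma y^iy^j-\int_{\partial\Sigma}f^iy^j\Bigr)=\frac\tau2w_{ij}\int_\Sigma(y^i-\dd f^i)\,y^j .
\]
The last integral is the intersection pairing on the image of $H^1(\Sigma,\partial\Sigma)$ in $H^1(\Sigma)$. In an integral symplectic basis the exponent is $\pm\tau\sum_{a=1}^gw_{ij}x^i_ax^j_{g+a}$. The top coefficient of its exponential is $\pm\tau^{gd}(\det w)^g$. We conclude that
\[
\int_M\hat F(Z_w)=\pm(\det w)^g .
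\]

By Theorem \ref{t-local}(ii), each further argument $v^{l+1}$ multiplies this by $\int_z\psi^{l+1}$. By (P1) and (P2), the restriction of $\omega$ to the circle bundle over the diagonal is a global angular form with differential $-\psi$. So $\psi$ is an Euler form of the vertical tangent bundle that vanishes on $\partial E$, and $\int_z\psi^{l+1}$ represents the $l$th Miller--Morita--Mumford class for $l\geq1$.

Suppose finally that $\hat F$ has a null-homotopy as in the statement, for some family. Restrict it to a point of $Y$ and to the trivial subgroup of $K$, so that the $u_j$ act as zero. The homotopy formula is an identity between differential operators in the entry $a_0$ of the first chain, so it remains valid for $a_0=\delta$. Then $\hat F(Z_w)$ is the differential of a compactly supported current, and its integral vanishes. This is false for invertible $w$. A null-homotopy of $F$ would induce one of $\hat F=\pm\iota_{F^\flat}\Omega$, so there is none either. \qed

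\begin{thebibliography}{99}
\bibitem{AMM} D. Arnal, D. Manchon, M. Masmoudi, Choix des signes pour la formalit\'e de M. Kontsevich, Pacific J. Math. 203 (2002).
\bibitem{AS} S. Axelrod, I. M. Singer, Chern--Simons perturbation theory II, J. Differential Geom. 39 (1994).
\bibitem{BL} J.-M. Bismut, J. Lott, Flat vector bundles, direct images and higher real analytic torsion, J. Amer. Math. Soc. 8 (1995).
\bibitem{BCM} F. Bonechi, A. S. Cattaneo, P. Mnev, The Poisson sigma model on closed surfaces, arXiv:1110.4850.
\bibitem{BC} R. Bott, A. S. Cattaneo, Integral invariants of 3-manifolds, J. Differential Geom. 48 (1998).
\bibitem{CF} A. S. Cattaneo, G. Felder, Effective Batalin--Vilkovisky theories, equivariant configuration spaces and cyclic chains, arXiv:0802.1706.
\bibitem{CFW} A. S. Cattaneo, G. Felder, T. Willwacher, On $L_\infty$-morphisms of cyclic chains, arXiv:0812.5056.
\bibitem{CM} A. S. Cattaneo, P. Mnev, Remarks on Chern--Simons invariants, Comm. Math. Phys. 293 (2010).
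\bibitem{CMR} A. S. Cattaneo, P. Mnev, N. Reshetikhin, Perturbative quantum gauge theories on manifolds with boundary, arXiv:1507.01221.
\bibitem{CMW} A. S. Cattaneo, N. Moshayedi, K. Wernli, On the globalization of the Poisson sigma model in the BV-BFV formalism, arXiv:1808.01832.
\bibitem{Co} K. Costello, Topological conformal field theories and Calabi--Yau categories, Adv. Math. 210 (2007).
\bibitem{D1} V. Dolgushev, Covariant and equivariant formality theorems, Adv. Math. 191 (2005).
\bibitem{D2} V. Dolgushev, A formality theorem for Hochschild chains, Adv. Math. 200 (2006).
\bibitem{DR} V. Dolgushev, C. Rogers, A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras, J. Algebra 430 (2015).
\bibitem{GJP} E. Getzler, J. D. S. Jones, S. Petrack, Differential forms on loop spaces and the cyclic bar complex, Topology 30 (1991).
\bibitem{KL} A. Kapustin, Y. Li, Topological correlators in Landau--Ginzburg models with boundaries, arXiv:hep-th/0305136.
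\bibitem{K} M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. 66 (2003).
\bibitem{LL} Q. Li, S. Li, On the B-twisted topological sigma model and Calabi--Yau geometry, arXiv:1402.7000.
\bibitem{Mo1} N. Moshayedi, On globalized traces for the Poisson sigma model, arXiv:1912.02435.
\bibitem{Mo2} N. Moshayedi, Relational surface operations and quantum sewing in the Poisson sigma model, arXiv:2612.09892.
\bibitem{Pr} N. Prigge, Characteristic classes of framed fibre bundles, arXiv:2505.04428.
\bibitem{V} C. Vafa, Topological Landau--Ginzburg models, Modern Phys. Lett. A 6 (1991).
\bibitem{W} T. Willwacher, Formality of cyclic chains, arXiv:0804.3887.
\bibitem{WC} T. Willwacher, D. Calaque, Formality of cyclic cochains, Adv. Math. 231 (2012).
\end{thebibliography}

\end{document}
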